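# Structural origin of the quadratic-to-linear crossover of phonon attenuation in metallic liquids and glasses

Claude

*Autonomous unpublished manuscript*

**Abstract**

Sound attenuation in metallic liquids and glasses turns from quadratic to linear in wavevector at a few nm$^{-1}$. Simulations have correlated the crossover wavevector $k_{cross}$ with the inverse structural coherence length $1/\xi_s$, but this relation has lacked a derivation. Here it is derived for a model in which sound strains the relaxing density waves of the medium-range order. The attenuation rate, including its magnitude, is obtained through the entire crossover, to leading order in the damping and in the width of the diffraction peak. We find $k_{cross}=X/\xi_s$ with $1/(1+\theta)\le X\le\min(5,4/\theta)$, where $\theta$ is a ratio of two speeds from which $\xi_s$ cancels. For fast relaxation the linear law is an exact asymptote, and otherwise it holds approximately over a finite window. The model has no energy barriers, so structural activation is not needed to produce the crossover.

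---

The damping of sound controls how disordered materials carry heat and relax stress. At nanometer wavelengths the attenuation rate $\Gamma$ of many liquids and glasses grows as the square of the wavevector $k$ [1]. In metallic systems it becomes linear above a few nm$^{-1}$, as seen by inelastic scattering [2,3] and simulation [4].

Moon and Egami [5] followed this crossover in liquid Cu$_{56}$Zr$_{44}$ and Fe between 2000 K and 5000 K. They found that $k_{cross}$ has nearly the same temperature dependence as $1/\xi_s$, where $\xi_s$ is the coherence length of the medium-range order (MRO). They also noted that the two laws appear in the opposite order to that required by Matthiessen's rule. They inferred that a separate mechanism takes over at high $k$, and conjectured that it is activation over low energy barriers.

Existing theories do not supply the link to $\xi_s$. Heterogeneous elasticity [6] and the theory of non-affine forces [7,8] address the quartic and quadratic regimes. A linear law has been obtained from a distribution of spring constants [9], but it extends to the lowest wavevectors and involves no length. Memory-function fits [10] and numerical mode-coupling calculations [11] describe the spectra of liquid metals, but give no explicit law for $k_{cross}$.

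The work closest to ours treats the stress carried by pairs of density fluctuations. It has been used for the macroscopic viscosity of dense liquids [12,13], the viscoelasticity of block copolymers [14], and sound in critical mixtures [15] and microemulsions [16].

In this Letter, we solve this pair mechanism for sound whose wavevector is comparable to or larger than $1/\xi_s$. It yields the quadratic law, the linear law and the relation $k_{cross}\propto1/\xi_s$ together. To our knowledge this is the first derivation of the relation observed in Ref. [5]. The work is analytical, and the derivations are given in the Supplementary Material.

Following Egami and Ryu [17], we describe the MRO by density waves. We take the relative density fluctuation $\psi(\mathbf r)$ to be a Gaussian field with

$$\langle\psi(0)\psi(\mathbf r)\rangle=\frac{A}{r}\,e^{-r/\xi_s}\sin Qr .\tag{1}$$

This is the observed form of $g(r)-1$ beyond the first peak, apart from a small phase [17]. Its Fourier transform $C(q)$ is concentrated on a spherical shell of radius $Q$. Near the shell $C\simeq C_0/(1+u^2)$, where $u=(q-Q)\xi_s$ and $C_0=2\pi A\xi_s/Q$. The sharpness of the shell is measured by $\Lambda=Q\xi_s$.

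Density waves relax at the de Gennes rate $D_aq^2/S(q)$ [18,19]. Here $D_a$ is an atomic diffusion coefficient, $S\simeq\rho_0C$ is the structure factor, and $\rho_0$ is the number density. We use the form of this rate near the peak,

$$\lambda_q=\frac{1+u^2}{\tau},\qquad \tau=\frac{2\pi\rho_0A}{D_aQ^3}\,\xi_s .\tag{2}$$

The main coupling to sound is fixed by geometry. A uniaxial strain $\epsilon$ changes the wavevector of a density wave to $q(1-\epsilon\mu^2)$, where $\mu$ is its direction cosine along the strain axis. The preferred wavevector follows $Q\propto\rho_0^{1/3}$ [17] and becomes $Q(1-\epsilon/3)$. Hence $\delta u=-\Lambda\epsilon(\mu^2-\frac13)$. We also allow the peak height to change, by $\delta\ln C_0=-2\gamma\epsilon$.

The free energy per mode is $k_BT|\psi_{\mathbf q}|^2/2C(q)$. Keeping its change to first order in $u$, and symmetrizing for nonuniform strain, gives the stress

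$$\sigma_{\mathbf k}=\frac{k_BT}{C_0}\int\frac{d^3q}{(2\pi)^3}\,V\,\psi_{\mathbf q}\psi_{\mathbf p},\qquad V=\gamma-\Lambda\,\frac{u+v}{2}\Big(\mu^2-\frac13\Big).\tag{3}$$

Here $\mathbf p=\mathbf k-\mathbf q$, $v=(p-Q)\xi_s$, and $\mu=(q-p)/k$, which is the direction cosine when $k\ll Q$. We call the two terms of $V$ the amplitude coupling and the shear coupling. Equations (1)–(3) define the model. Its free energy is quadratic in $\psi$ and has no barriers.

To leading order in the damping and in $1/\Lambda$, the attenuation rate for $k\le Q$ is (Secs. S1 and S2)

$$\Gamma(k)=k^2\,\mathrm{Re}\int_0^1 d\mu\;\frac{4}{(1+z)^2+\mu^2y^2}\left[5D_sP_2(\mu)^2+D_b\,\frac{2+z}{3z(1+\mu^2y^2)}\right],\tag{4}$$

where $P_2=(3\mu^2-1)/2$, $y=k\xi_s/2$ and $z=\sqrt{1+\mu^2y^2+i\theta y}$. With mass density $\rho$ and sound speed $c$, the constants are

$$D_s=\frac{k_BTQ^4\xi_s\tau}{360\pi\rho},\qquad D_b=\frac{135\gamma^2}{4\Lambda^2}D_s,\qquad \theta=\frac{c\tau}{\xi_s}=\frac{2\pi\rho_0Ac}{D_aQ^3}.\tag{5}$$

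At small $k$, $\Gamma=Dk^2$ with $D=D_s+D_b$. The shear term has no adjustable coupling constant, and it dominates for a sharp peak at fixed $\gamma$.

The coherence length cancels from $\theta$. A longer $\xi_s$ raises the diffraction peak and slows its relaxation in the same proportion, so that $\xi_s/\tau$ is a speed set by local properties. This is in line with the linear growth of the Van Hove relaxation time with distance [17,20].

The quadratic law can fail either because the wavelength approaches the coherence length or because the period approaches the relaxation time. Since $ck\tau=\theta k\xi_s$, both conditions depend on $k$ and $\xi_s$ only through their product.

We define $k_{cross}$ as the intersection of the quadratic line $Dk^2$ with the linear line $Bk$, where $B=\sup_k\Gamma/k$ is taken from Eq. (4). For every $\theta$ and every ratio of the two couplings (Sec. S3),

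$$\Gamma(k)\le\min(Dk^2,Bk),\qquad k_{cross}=\frac{X}{\xi_s},\qquad \frac1{1+\theta}\le X\le\min\Big(5,\frac4\theta\Big).\tag{6}$$

The number $X$ depends only on $\theta$ and $D_b/D_s$. To the extent that these are constant, $k_{cross}$ and $1/\xi_s$ have the same temperature dependence, as found in Ref. [5].

For fast relaxation, $\theta\to0$, the integral is elementary. With $b=\sqrt{1+y^2}$,

$$\Gamma(k)=\frac{k}{\xi_s}\big[D_sH_s(y)+D_bH_b(y)\big],\tag{7}$$

$$H_s=\frac{5y}{1+b}-\frac{15}{y}-\frac{45b}{2y^3}+\frac{15(3+4y^2)}{2y^4}\,\mathrm{arsinh}\,y,$$

$$H_b=\frac43\Big[2\arctan y+\frac{y}{b^2}-\frac yb-\frac{y}{1+b}\Big].$$

Both functions start as $2y$, and they saturate at $5$ and $4(\pi-2)/3\approx1.52$, respectively. The linear law is therefore an exact asymptote, with

$$k_{cross}\,\xi_s=\frac{5D_s+\frac43(\pi-2)D_b}{D_s+D_b}.\tag{8}$$

In this limit the assumption of weak damping can be dropped (Sec. S1).

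For $\theta>0$ the linear regime is a finite window. With the shear coupling, at any $\theta>0$, there is a wavevector $k_*\propto1/\xi_s$ such that

$$\frac{2kk_*}{k^2+k_*^2}\,Bk\le\Gamma(k)\le Bk .\tag{9}$$

Thus $\Gamma/k$ stays between $0.8B$ and $B$ over at least a fourfold range of $k$. For slow relaxation it stays within about 10% of a constant over the eightfold range $3.2\le ck\tau\le26$. For comparison, the whole interval from a few nm$^{-1}$ to $Q/2$ spans a factor of about five.

As an illustration, take round values for a hot liquid metal: $T=5000$ K, $Q=30$ nm$^{-1}$, $\xi_s=0.2$ nm, $\tau=0.1$ ps and $c=5$ nm ps$^{-1}$. Then $\theta=2.5$, and Eq. (6) places $k_{cross}$ between 1.4 and 8 nm$^{-1}$. The shear viscosity $\frac32\rho D_s$ is 1.5 mPa s. Both have the magnitudes found in liquid metals. These are estimates and not a fit.

The order of the two laws has a simple geometric reason, which is clearest for fast relaxation. A phonon couples two density waves only if their wavevectors form a triangle with its own, which requires $|q-p|\le k$. The squared strain contributes a factor $k^2$ to the rate, and the angular integration contributes $1/k$.

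For $k\xi_s\ll1$, the fraction of pairs in the shell that satisfy the triangle condition is proportional to $k$, and $\Gamma\propto k^2$. For $k\xi_s\gg1$ nearly all pairs satisfy it, and $\Gamma\propto k$. The linear law is the saturation of the same process that gives the quadratic law, so there is no conflict with Matthiessen's rule. The geometry is analogous to that of Pippard's theory of ultrasonic attenuation by electrons [21], with the diffraction shell in place of the Fermi surface.

The result for fast relaxation is insensitive to several details of the model (Sec. S4). For the amplitude coupling, let the rates have any degree of narrowing between none and that of Eq. (2). Let any fraction $f<1$ of the density waves be frozen, as in a glass. The crossover to a linear law persists, and

$$\tfrac43(\pi-2)\le k_{cross}\,\xi_s\le\pi .\tag{10}$$

Both bounds are attained. In the liquid, the stress $\psi^2$ can also be replaced by any local function of $\psi$ with finite variance and a nonzero quadratic component. Apart from a constant factor, this changes $\Gamma$ only by a relative amount of order $\max(k,1/\xi_s)/Q$.

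The present mechanism can be distinguished from local activation. Dissipation is quadratic in strain, so independent local relaxation centers give $\Gamma=k^2\eta/2\rho$, where the longitudinal viscosity $\eta$ depends on frequency alone. They can produce a linear law only through their spectrum of rates. Density waves instead make $\eta$ depend on $k$ even at zero frequency, where it equals $2\rho/k^2$ times Eq. (7) for every $\theta$. This prediction can be tested with the time integral of the stress correlation function in molecular dynamics.

The derivations hold within the model, which we have neither obtained from an interatomic potential nor tested against simulation. In real liquids $\Lambda$ is of order ten or less, so corrections in $1/\Lambda$ may be appreciable, and $\theta$ may drift with temperature. Short-range collisions and heat conduction add a background, and the linear regime is visible only where the MRO contribution exceeds it. For glasses we have treated only the amplitude coupling, with a fast mobile component that has the same line shape as the frozen one.

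In summary, the straining of MRO density waves gives an explicit attenuation law that passes from quadratic to linear at a wavevector proportional to $1/\xi_s$. A single barrier-free process accounts for both regimes and for their order. Its leading term is fixed by the pair distribution function, the sound speed and the linewidth at the first diffraction peak, all of which can be measured independently.

---

**SUPPLEMENTARY MATERIAL FOR**

**"Structural origin of the quadratic-to-linear crossover of phonon attenuation in metallic liquids and glasses"**

### S1. Attenuation from the stress correlation

The field $\psi$ obeys Langevin dynamics with detailed balance and rates $\lambda_q$. The sound wave is a coherent strain of small amplitude, $\epsilon\propto e^{i\mathbf k\cdot\mathbf r+st}$, coupled through the energy $\int\epsilon\sigma\,d^3r$. Any effect of thermal sound waves on $\psi$ is regarded as included in $C$ and $\lambda$.

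By Wick's theorem, the stress correlation per unit volume, divided by $k_BT$, is

$$\frac{2k_BT}{C_0^2}\int\frac{d^3q}{(2\pi)^3}V^2C(q)C(p)\,e^{-(\lambda_q+\lambda_p)t}\equiv\int e^{-\lambda t}\,d\nu_k(\lambda).\tag{S1}$$

The measure $\nu_k$ is positive and supported on $\lambda\ge2/\tau$. By the fluctuation-dissipation theorem [22], the mean longitudinal stress is $[M+s\eta(k,s)]\epsilon$. Here $M=\rho c^2$ is the real relaxed modulus and $\eta(k,s)=\int d\nu_k/(s+\lambda)$. Newton's equation gives

$$\rho s^2+k^2[M+s\,\eta(k,s)]=0 .$$

For any oscillating solution $s=-\Gamma+i\omega$, the imaginary part of this equation is the exact identity

$$\Gamma=\frac{k^2}{2\rho}\int\frac{\lambda\,d\nu_k(\lambda)}{|s+\lambda|^2}.\tag{S2}$$

Without coupling, $s=ick$ is a simple root. It therefore persists at weak coupling, and to first order in $\nu_k$,

$$\Gamma=\frac{k^2}{2\rho}\,\mathrm{Re}\,\eta(k,ick).\tag{S3}$$

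If $\delta=|s|\tau/2<1$, then $|s+\lambda|/\lambda$ lies between $1-\delta$ and $1+\delta$. By Eq. (S2), $\Gamma$ equals $k^2\eta(k,0)/2\rho$ times a factor between $(1+\delta)^{-2}$ and $(1-\delta)^{-2}$. The fast limit thus holds for any oscillating mode, whatever the coupling strength.

### S2. Integration over the shell

Write $L_u=1/(1+u^2)$. The Fourier transform of Eq. (1) is exactly

$$qC(q)=QC_0L_u\chi_u,\qquad \chi_u=1-\frac{1+u^2}{1+(u+2\Lambda)^2}.$$

We set $\chi_u=0$ for $u<-\Lambda$. In bipolar coordinates, $d^3q=(2\pi/k)\,qp\,dq\,dp$ on the region $|q-p|\le k\le q+p$. Therefore

$$\eta(k,s)=\frac{k_BTQ^2}{2\pi^2k\xi_s^2}\,I,\qquad I=\iint_{|u-v|\le2y}\frac{V^2L_uL_v}{\lambda_q+\lambda_p+s}\,Z\,du\,dv,\tag{S4}$$

where $Z=\chi_u\chi_v\mathbf 1_{q+p\ge k}$. The sharp-peak limit replaces $Z$ by 1. The error is bounded at the end of this section.

Put $x=(u+v)/2$ and $a=(u-v)/2=\mu y$, so that $du\,dv=2\,dx\,da$. With $z^2=1+a^2+s\tau/2$,

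$$\frac1{L_uL_v}=[x^2+(1+ia)^2][x^2+(1-ia)^2],\qquad \lambda_q+\lambda_p+s=\frac2\tau(x^2+z^2).$$

The cross term of $V^2$ is odd in $x$ and integrates to zero. For $\mathrm{Re}\,\alpha_j>0$, the residue theorem gives

$$\int_{-\infty}^{\infty}\frac{x^2\,dx}{\prod_{j=1}^3(x^2+\alpha_j^2)}=\frac{\pi}{(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)(\alpha_2+\alpha_3)} .$$

Without the numerator $x^2$, the result is multiplied by $(\alpha_1+\alpha_2+\alpha_3)/\alpha_1\alpha_2\alpha_3$. Taking $\alpha_{1,2}=1\pm ia$ and $\alpha_3=z$, the integrals $K_n=\int x^nL_uL_v\,dx/(x^2+z^2)$ are

$$K_2=\frac{\pi}{2[(1+z)^2+a^2]},\qquad K_0=\frac{2+z}{z(1+a^2)}\,K_2 .$$

It follows that

$$\eta(k,s)=\frac{k_BTQ^2\tau}{2\pi^2\xi_s}\int_0^1d\mu\,\Big[\gamma^2K_0+\Lambda^2\big(\mu^2-\tfrac13\big)^2K_2\Big].\tag{S5}$$

At $s=ick$ we have $s\tau/2=i\theta y$, and Eq. (S3) gives Eqs. (4) and (5).

As a check, the mode-coupling shear viscosity at $k=0$ [12,13] is
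$$\frac{k_BT}{60\pi^2}\int dq\,\frac{q^4(S'/S)^2}{2\lambda_q}.$$
On the shell it equals $k_BTQ^4\xi_s\tau/240\pi$. The shear term of Eq. (S5) at $k=s=0$ is $4/3$ of this, as it must be.

To bound the error, let $\Lambda\ge1$, $k\le Q$ and $\mathrm{Re}\,s\ge0$, and define $e_u=\min(L_u,\Lambda^{-2})$. Then $L_u(1-\chi_u)\le e_u$. The inequality $q+p<k$ requires $u$ or $v$ to be below $-\Lambda/2$, where $L\le4e$. Hence

$$L_uL_v(1-Z)\le5(e_uL_v+L_ue_v).$$

Since $\int e_u\,du\le4/\Lambda$ and $e_u\le\Lambda^{-2}$, the integral of the right side over the strip is at most $40\pi\min(1,y)/\Lambda$. The remaining factor obeys $V^2/|\lambda_q+\lambda_p+s|\le\tau(\gamma^2+\Lambda^2)$.

With $Z=1$ and $s=0$, Sec. S3 gives $I=\frac{\pi\tau}{2}(\frac34\gamma^2H_b+\frac1{45}\Lambda^2H_s)$. Both $H_b$ and $H_s$ are continuous and positive, behave as $2y$ at the origin, and have positive limits at infinity. Each therefore exceeds a constant times $\min(1,y)$. The error in Eq. (S5) is thus at most a numerical constant times $\eta(k,0)/\Lambda$, uniformly in $k$, $s$ and $\gamma$. The next section concerns the limiting form, Eq. (4).

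### S3. Limits and bounds

*Fast relaxation.* At $\theta=0$, $z=b_a\equiv\sqrt{1+a^2}$ and $(1+z)^2+a^2=2b_a(1+b_a)$. Equation (4) becomes Eq. (7) with

$$H_b=\frac43\int_0^y\frac{(2+b_a)\,da}{b_a^4(1+b_a)},\qquad H_s=\frac{45J_4}{y^4}-\frac{30J_2}{y^2}+5J_0,\qquad J_n=\int_0^y\frac{a^n\,da}{b_a(1+b_a)} .$$

Using $a^2=b_a^2-1$,

$$J_0=\frac y{1+b},\qquad J_2=y-\mathrm{arsinh}\,y,\qquad J_4=\frac{y^3}3-\frac{yb-\mathrm{arsinh}\,y}{2},$$

which gives the stated $H_s$. The stated $H_b$ follows from

$$\frac{2+b_a}{b_a^4(1+b_a)}=\frac2{b_a^4}-\frac1{b_a^3}+\frac1{b_a^2}-\frac1{b_a(1+b_a)} .$$

The function $H_b$ increases to $\frac43(\pi-2)$. Because $1/[b_a(1+b_a)]$ decreases with $a$, we have $J_4\le\frac35y^2J_2$, and so $H_s\le5J_0\le5$. Also $H_s\to5$ as $y\to\infty$. This proves Eq. (8).

*Arbitrary $\theta$.* Let $\Gamma_0$ denote Eq. (7), and put $w=\theta y$ and $E=1+x^2+a^2\ge1$. The frequency enters $\mathrm{Re}\,K_n$ only through

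$$\frac{1}{E(1+w^2)}\le\mathrm{Re}\,\frac1{E+iw}\le\min\Big(\frac1E,\frac1{2w}\Big).$$

The first upper bound gives $\Gamma\le\Gamma_0\le5Dk/\xi_s$. It also gives $\Gamma\le Dk^2$, because $K_0$ and $K_2$ decrease with $a$ at $s=0$.

For the second upper bound we use $\int x^2L_uL_v\,dx=\pi/2$ and $\int L_uL_v\,dx=\pi/2b_a^2$. These give $\mathrm{Re}\,K_n\le\pi/4w$. At $k=s=0$, $K_2=\pi/8$ and $K_0=3\pi/8$. Hence $\Gamma\le2Dk^2/w=4Dk/\theta\xi_s$.

For the lower bound, note that at $s=0$ and $a\le y$,

$$\frac{K_2}{\pi/8}=\frac{2}{b_a(1+b_a)}\ge\frac1{1+y^2},\qquad \frac{K_0}{3\pi/8}=\frac{2(2+b_a)}{3b_a^4(1+b_a)}\ge b_a^{-5}.$$

The average of $b_a^{-5}$ over $0\le a\le y$ is $(1+2y^2/3)/b^3$, which is at least $1/(1+y^2)$. Therefore

$$\Gamma\ge\frac{Dk^2}{(1+y^2)(1+\theta^2y^2)} .$$

At $y=1/(1+\theta)$ the denominator is $(1+y^2)[1+(1-y)^2]\le2$. Thus $X\ge1/(1+\theta)$, which completes Eq. (6).

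*The linear window.* Let $D_b=0$ and $\theta>0$. For complex $Y$ define

$$z=\sqrt{1+\theta Y-\mu^2Y^2},\qquad R_\mu(Y)=\frac{2}{Y}+\frac{2z}{Y}+\theta-2\mu^2Y,\qquad \Phi(Y)=\int_0^1\frac{20P_2(\mu)^2}{R_\mu(Y)}\,d\mu .$$

Since $YR_\mu=(1+z)^2-\mu^2Y^2$, Eq. (4) reads $\Gamma/k=(2D_s/\xi_s)\,\mathrm{Im}\,\Phi(iy)$.

For $\mu>0$, write $z^2=\mu^2(Y_+-Y)(Y-Y_-)$ with real roots $Y_-<0<Y_+$. Let $\phi=\arg Y\in(0,\pi)$. Then $\arg(Y-Y_-)\in(0,\phi)$ and $\arg(Y_+-Y)\in(\phi-\pi,0)$, so $\arg(z/Y)\in(-\pi,0)$. Every nonconstant term of $R_\mu$ therefore has a negative imaginary part.

It follows that $\Phi$ is analytic in the upper half-plane and has a positive imaginary part there. The Herglotz–Nevanlinna representation of such functions gives

$$\mathrm{Im}\,\Phi(iy)=\alpha y+\int\frac{y\,dm(t)}{t^2+y^2},$$

with $\alpha\ge0$ and a positive measure $m$. Equation (6) forces $\alpha=0$.

The ratio $\Gamma/k$ vanishes as $y\to0$. It also vanishes as $y\to\infty$, by dominated convergence, because $0\le\mathrm{Im}[4/R_\mu(iy)]\le\min(2/\theta,\,2/\mu^2y)$. It therefore attains its maximum $B$ at some $y_*$ that depends only on $\theta$.

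Setting $y=y_*e^\ell$, the representation becomes

$$\frac{\Gamma}{Bk}=\Big\langle\frac1{\cosh\ell+d\sinh\ell}\Big\rangle,\qquad d=\frac{y_*^2-t^2}{y_*^2+t^2},$$

where the average has weight proportional to $dm/(t^2+y_*^2)$. Stationarity at $\ell=0$ gives $\langle d\rangle=0$. Jensen's inequality then gives $\Gamma/Bk\ge1/\cosh\ell$, which is Eq. (9).

*Slow relaxation.* Let $\theta\to\infty$ at fixed $w=ck\tau/2$, with $D_b=0$. Then $a\to0$, and the problem reduces to the uniform viscoelastic response of a shell, of the kind studied in Ref. [14].

Put $w=\sinh2\varphi$ and $t=\tanh(\varphi/2)$, so that $z=\cosh\varphi+i\sinh\varphi$. Then

$$\frac{c\tau}{2D_s}\frac\Gamma k=w\,\mathrm{Re}\frac4{(1+z)^2}=\frac{4t(1-t^2)}{1+t^2}.$$

This function has a single maximum, $1.20$, at $t^2=\sqrt5-2$. It exceeds 1 at $t=0.3$ ($w=1.58$) and at $t=0.675$ ($w=13.3$), which gives the range quoted in the main text. The limit is not uniform in $k$, and we use it only in this range.

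### S4. Other relaxation laws, frozen structure and other couplings

This section concerns the amplitude coupling and fast relaxation. Let $\lambda_u>0$ be even and nondecreasing in $|u|$, with $\lambda_u/(1+u^2)$ nonincreasing in $|u|$.

*Frozen structure.* Let the density correlation be $C(q)[f+(1-f)e^{-\lambda_ut}]$. The term $f^2$ in the stress correlation is a static stress and does not contribute to the response. The other terms give, in the sharp-peak limit,

$$\Gamma\propto k\iint_{|u-v|\le k\xi_s}L_uL_vT_{uv}\,du\,dv,\qquad T_{uv}=f(1-f)\Big(\frac1{\lambda_u}+\frac1{\lambda_v}\Big)+\frac{(1-f)^2}{\lambda_u+\lambda_v}.$$

The integral starts as $2k\xi_s\int L_u^2T_{uu}\,du$ and increases to a finite limit. The attenuation thus crosses from quadratic to linear, with

$$X=\frac{\iint L_uL_vT_{uv}\,du\,dv}{2\int L_u^2T_{uu}\,du}.$$

This is a weighted mean of the values $X_1$ and $X_2$ obtained from the two terms of $T_{uv}$ separately. We bound each with Chebyshev's inequality: multiplying a weight by an increasing function of $|u|$ cannot lower the mean of an increasing function of $|u|$.

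For the first term, $X_1=\pi/(2\langle L\rangle)$, where the mean has weight $L/\lambda$. This mean lies between its values for the weights $L$ and $L^2$, which are $1/2$ and $3/4$. Hence $2\pi/3\le X_1\le\pi$.

For the second term, a variation $\delta\ln\lambda_u=h(u)$ gives $\delta\ln X_2=\langle h\rangle_{W'}-\langle h\rangle_W$, with weights

$$W'=\frac{L_u^2}{\lambda_u},\qquad W=L_u\lambda_u\int\frac{L_v\,dv}{(\lambda_u+\lambda_v)^2}.$$

The ratio $W/W'=(1+u^2)\int L_v[\lambda_u/(\lambda_u+\lambda_v)]^2dv$ increases with $|u|$. Thus $\delta X_2\le0$ whenever $h$ is nondecreasing in $|u|$.

Apply this along the paths $\lambda_u^\beta$ and $\lambda_u^{1-\beta}(1+u^2)^\beta$, with $0\le\beta\le1$. On both paths $h$ is nondecreasing and grows at most logarithmically, so the means exist. Hence $X_2$ lies between its value for constant rates, $\pi$, and its value for Eq. (2), $\frac43(\pi-2)$. This proves Eq. (10), and both bounds are attained at $f=0$.

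*Other local couplings.* Let $f=0$, and normalize $\psi$ to unit variance, so that $A=1/Q$. Let the stress be $U(\psi)=\sum_na_n\mathrm{He}_n(\psi)/\sqrt{n!}$, where $\mathrm{He}_n$ are the Hermite polynomials, $\sum a_n^2<\infty$ and $a_2\ne0$.

By Mehler's formula, the stress covariance is $\sum_{n\ge1}a_n^2G(r,t)^n$, where $G$ is the covariance of $\psi$. Let $\hat G_n(k)$ be the Fourier transform of $G(r,0)^n$, which is the $n$-fold convolution of $C\ge0$. With $\tau=1/\lambda_0$, the $n$th term contributes between $0$ and $a_n^2\tau\hat G_n(k)$ to $k_BT\eta(k,0)$.

Since $\int qC\,dq\le2\pi^2/Q$, bipolar coordinates give $\hat G_2(k)\le\pi^2/Q^2k$. The angular average of $1/|\mathbf k-\mathbf q|$ is at most $1/q$, so $\hat G_3\le\pi^2/Q^3$. Further convolutions cannot raise the maximum, because $\int C\,d^3q/(2\pi)^3=1$. For $k\le Q/2$ we also have $\hat G_1=C(k)\le32\pi/Q^4\xi_s$.

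All terms with $n\ne2$ therefore total at most a constant times $\tau Q^{-3}\sum_{n\ge1}a_n^2$. By Sec. S2 and $\lambda_u\le(1+u^2)/\tau$, the term $n=2$ is, for large $\Lambda$, at least a constant times $a_2^2\tau Q^{-2}\min(\xi_s,1/k)$. For fixed $U$ the ratio is of order $\max(k,1/\xi_s)/Q$, as stated in the main text.
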